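# The $a_0(980)$ pole from photon-photon cross-sections, beyond parametrised $T$-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $a_0(980)$ pole has so far been extracted from photon-photon data within few-parameter families of $T$-matrices, and its position and Riemann sheet vary from one family to another. We derive bounds which hold for the whole class of analytic, two-channel unitary amplitudes. They are based on the product of the first- and second-sheet $\gamma\gamma\to\pi\eta$ $S$-waves. This function is measurable below the $K\bar K$ threshold, and above it lies on a circle fixed by two cross-sections. We deduce a sufficient condition for a second-sheet pole, and an exact sum rule which bounds the distance between the pole of a given fit and that of any other amplitude. For a single pole, the bound is linear in the mismatch of the cross-sections, up to a remainder which falls geometrically with the number of data points used. The two-photon width is controlled in the same way. A bound on one contour replaces all input on left-hand cuts, chiral couplings and asymptotic phases. No new fit is performed: a full application requires $K\bar K$ data close to threshold.

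## 1 Introduction

The $a_0(980)$ lies at the $K\bar K$ threshold, where quite different pole configurations produce similar line shapes [1]. Since $\pi\eta$ scattering cannot be measured directly, the pole must be inferred from production reactions. Photon-photon collisions are the simplest of these, and the Belle collaboration has measured both the $\pi^0\eta$ and the $K_SK_S$ final states [2,3].

A dispersive analysis of the $\pi^0\eta$ data [4] placed the pole on sheet IV, as did a lattice calculation with a heavy pion [5]. Lu and Moussallam [6] fitted both final states with a six-parameter $T$-matrix and found it on sheet II, at

$$\sqrt{s_{a_0}}=1000.7^{+12.9}_{-0.7}-i\,36.6^{+12.7}_{-2.6}\ \text{MeV}. \tag{1}$$

The later $N/D$ analysis of Deineka, Danilkin and Vanderhaeghen [7] also gives a second-sheet pole, but a heavier and broader one. Each of these results is a statement about one family of amplitudes. Varying the parameters of that family does not bound what other amplitudes with the same cross-sections can do.

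Several general tools bear on this question. Analytic extrapolation is known to be stabilised by an a priori bound, with an error that scales as a fractional power of the input error [8]. The correspondence between second-sheet poles and zeros of the $S$-matrix was used in ref. [9] to constrain form factors when the pole is known. At fixed energy, unitarity relates the inelasticity and the production phase to a ratio of cross-sections [10,11]. Our eq. (6) is a two-channel form of that relation. What is new, to our knowledge, is its use as a convex boundary condition on a function whose only poles are the second-sheet resonances. This leads to:

a) an inequality between cross-sections whose violation implies a second-sheet pole, eq. (9);

b) bounds on the pole position and two-photon width, eqs. (17)–(19), which extend the outcome of a fit such as those of refs. [6,7] to all two-channel unitary amplitudes with nearby cross-sections.

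The assumptions are listed in sec. 2. Results a) and b) are derived in secs. 3 and 4. Sec. 5 gives a solvable example and discusses the data which are needed.

## 2 Basic ingredients

### 2.1 Amplitudes

We work in the isospin limit, with the normalisations of ref. [6]. The $S$-waves of $\gamma\gamma\to\pi\eta$ and $\gamma\gamma\to(K\bar K)_{I=1}$ are called $l(s)$ and $k(s)$. Let $\rho_i=2|\mathbf p_i|/\sqrt s$ be the two phase-space factors and $s_K=4m_K^2$. We define

$$S=1+2i\rho^{1/2}T\rho^{1/2},\qquad F=\big(\sqrt{\rho_1}\,l,\ \sqrt{\rho_2}\,k\big)^T .$$

The $S$-wave cross-sections are $\sigma_i=\pi\alpha^2|F_i|^2/2s$, and their ratio is denoted by

$$r(s)=\sigma_2(s)/\sigma_1(s),\qquad s\ge s_K .$$

Unitarity and time-reversal invariance give

$$|S_{11}|=1,\quad l=S_{11}\,l^*\qquad\big((m_\pi+m_\eta)^2<s\le s_K\big), \tag{2}$$

$$S=S^T,\quad SS^\dagger=1,\quad F=SF^*\qquad(s\ge s_K). \tag{3}$$

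### 2.2 Analyticity

Consider the disc $|s-s_K|<\Lambda$, with $\Lambda<s_K-(m_\pi+m_\eta)^2$. One may take $\Lambda=0.5$ GeV$^2$, which covers $0.69<\sqrt s<1.21$ GeV. We call its upper half $D_+$ and its boundary circle $\Gamma$. Its diameter consists of $I=[s_K-\Lambda,s_K]$ and $J=[s_K,s_K+\Lambda]$.

A set of amplitudes is called *admissible* if:

1) They are analytic in a slightly larger upper half-disc. The functions $l$, $T_{11}$ are continuous up to its diameter, and $k$, $T_{12}$, $T_{22}$ up to the part $s\ge s_K$. Eqs. (2), (3) hold on that diameter.

2) $l$ has no zero on $J$, and $S_{11}$ has none on the closed upper half of $\Gamma$.

No functional form is assumed, and nothing is assumed about poles on sheets III and IV. The left-hand cut of $T_{22}$, which reaches up to $4m_K^2-4m_\pi^2$ and thus enters the disc, is allowed.

By eq. (3), the formulas $S(s)=[S(s^*)^*]^{-1}$ and $F(s)=S(s)F(s^*)^*$ continue the amplitudes analytically across $J$ for $s>s_K$. Hence $r$ is real-analytic there. Since $r(s_K)=0$, the function $1-r$ has finitely many zeros $t_i$ on $J$. Counting them with multiplicity, we set

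$$p(s)=\prod_i(t_i-s),\qquad C(s)=\frac{p(s)\,|l(s)|^2}{1-r(s)}, \tag{4}$$

with $p=1$ if there are none. The function $C$ is continuous and positive on $J$. Both $p$ and $C$ are determined by the cross-sections alone.

## 3 Unitarity and the second sheet

### 3.1 Elastic region

The second-sheet amplitudes are $T_{11}^{II}=T_{11}/S_{11}$ and $l^{II}=l/S_{11}$. Let us introduce

$$V(s)=p(s)\,l(s)\,l^{II}(s)=p(s)\,\frac{l(s)^2}{S_{11}(s)} . \tag{5}$$

From eq. (2), $V=p|l|^2$ on $I$, so that $V$ is real and measurable there. By Schwarz reflection it is meromorphic in the disc cut along $J$.

Every pole of $V$ is a second-sheet pole of the $T$-matrix, and its residue gives the two-photon width (see the appendix). The poles occur in conjugate pairs, and we label each pair by its member in $D_+$. They are finite in number, because the zeros of $S_{11}$ cannot accumulate on $I$, $J$ or $\Gamma$.

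### 3.2 Inelastic region

Multiply the two components of $F=SF^*$ by $F_1^*$ and $F_2^*$ respectively, and subtract. The off-diagonal terms cancel, leaving

$$|F_1|^2-|F_2|^2=S_{11}F_1^{*2}-S_{22}F_2^{*2}.$$

We divide by $S_{11}F_1^{*2}$ and use $|S_{22}|=|S_{11}|$. On the upper edge of $J$ this gives

$$V=C\,\big(1+r\,e^{i\psi}\big),\qquad r\,e^{i\psi}=-\frac{S_{22}}{S_{11}}\left(\frac{F_2^*}{F_1^*}\right)^2, \tag{6}$$

with $\psi$ real. Thus $V$ lies on a circle whose centre $C$ and radius $rC$ are measurable. All the unknown phases and the inelasticity are collected in the single angle $\psi$.

If $S_{11}$ vanishes at a point of $J$, then $V$ is meromorphic near that point and bounded along $J$, so it is regular there. Taking the modulus of eq. (6) also gives

$$|S_{11}|\,\big|1+re^{i\psi}\big|=|1-r| . \tag{7}$$

### 3.3 A criterion for a second-sheet pole

On the boundary of the cut disc, $|V|$ is bounded by

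$$U(s)=(1+r)\,C\quad\text{on } J,\qquad M=\max_\Gamma|V|\quad\text{on }\Gamma . \tag{8}$$

An upper bound on $M$ is the one input which cannot be measured. It plays the role of the stabilising condition of ref. [8].

The variable

$$u(s)=\frac{2\sqrt{\Lambda(s_K-s)}}{\Lambda+s-s_K}$$

maps the cut disc onto the half-plane $\mathrm{Re}\,u>0$. The two edges of $J$ go to $u=\mp iv$ with $0\le v\le1$, and $\Gamma$ goes to the rest of the imaginary axis. If $V$ has no pole, $\log|V|$ is subharmonic and is bounded by the Poisson integral of its boundary values. For every $s$ inside $I$ one then has

$$\log\big[p(s)|l(s)|^2\big]\le\frac{2u}{\pi}\int_0^1\frac{dv\,\log U}{u^2+v^2}+h\log M,\qquad h=\frac2\pi\arctan u . \tag{9}$$

A violation of eq. (9) at a single energy therefore proves that a second-sheet pole lies in the disc. Possible zeros of $l$ do not affect this conclusion. In particular, a pole is present whenever

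$$p(s)|l(s)|^2>\big(\max_J U\big)^{1-h}M^h . \tag{10}$$

## 4 A sum rule for the pole

Eq. (9) uses only the largest modulus on the circle (6). By using a tangent to that circle instead, one can also locate the pole.

### 4.1 Omnès weight

We choose an admissible reference solution, in practice a fit to the data, and mark its quantities with a hat. We assume that $\hat S_{11}$ and $\hat k$ do not vanish on $J$. We also assume that $\hat\psi$ is Hölder continuous on $J$, as it is for an ordinary square-root threshold.

Put $\theta=\pi/2-\hat\psi$, on the branch with $-\pi\le\theta(s_K)<\pi$. Extend it beyond $J$ to any Hölder continuous function which vanishes at large $s$. The Omnès function [12]

$$\omega(s)=\exp\left[\frac1\pi\int_{s_K}^\infty\frac{\theta(s')\,ds'}{s'-s}\right] \tag{11}$$

is real below $s_K$ and has no zeros in the cut plane. It equals $i|\omega|e^{-i\hat\psi}$ on the upper edge of $J$. Near threshold its modulus behaves as $|s-s_K|^{-\theta(s_K)/\pi}$, which is integrable.

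Now take any other admissible set of amplitudes. We measure the mismatch of its cross-sections by

$$\Delta=p|l|^2-\hat p|\hat l|^2,\qquad \Delta_J=(C-\hat C)(1+\cos\hat\psi)-\Delta . \tag{12}$$

From eq. (6),

$$\mathrm{Im}(\omega V)=|\omega|\,C\,[\cos\hat\psi+r\cos(\psi-\hat\psi)].$$

We subtract the same expression for $\hat V$ and use $C(1-r)=p|l|^2$. The result on $J$ is

$$\mathrm{Im}\big[\omega(V-\hat V)\big]=|\omega|\Big\{\Delta_J-rC\big[1-\cos(\psi-\hat\psi)\big]\Big\}. \tag{13}$$

The unknown angle $\psi$ appears only in a term of definite sign. No assumption on its size or on its winding is needed.

### 4.2 Derivation of the sum rule

Choose $n$ distinct points $s_j$ in $[s_K-\lambda,s_K)$, with $\lambda<\Lambda$, and define

$$\Pi(s)=\prod_{j=1}^n(s-s_j),\qquad w(s)=\omega(s)/\Pi(s).$$

Note that $\Pi>0$ on $J$. For a real polynomial $P$, we apply the residue theorem to $\Phi=Pw\,(V-\hat V)$ in the cut disc. A small circle around $s_K$ does not contribute in the limit of zero radius. Inserting eq. (13), we obtain the exact relation

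$$\begin{aligned}
&2\,\mathrm{Re}\sum_{D_+}\mathrm{Res}\,\Phi+\frac1\pi\int_Jds\,P\,|w|\,rC\big[1-\cos(\psi-\hat\psi)\big]\\
&\qquad=\frac1\pi\int_Jds\,P\,|w|\,\Delta_J-\sum_{j=1}^n\frac{P(s_j)\,\omega(s_j)\,\Delta(s_j)}{\Pi'(s_j)}+\frac1{2\pi i}\oint_\Gamma ds\,\Phi .
\end{aligned} \tag{14}$$

Let $\mu$ be the positive measure made of three parts:

- the density $|w\Delta_J|/\pi$ on $J$;
- the point masses $|\omega\Delta/\Pi'|$ at the $s_j$;
- the density $(M+\hat M)|w|/2\pi$ on $\Gamma$.

This measure involves only the reference solution, the cross-sections and $M$. For every $P$ which is non-negative on $J$, eq. (14) implies

$$2\,\mathrm{Re}\sum_{D_+}\mathrm{Res}\big[Pw\,(V-\hat V)\big]\le\int|P|\,d\mu . \tag{15}$$

### 4.3 Pole position, two-photon width and inelasticity

Suppose that $\hat V$ has exactly one pole in $D_+$, a simple one at $\hat z=x+iy$. Set $\hat c=w(\hat z)\,\mathrm{Res}_{\hat z}\hat V$. The polynomials

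$$P_\phi(s)=\big[(s-x)\cos\phi+y\sin\phi\big]^2$$

are non-negative on the real axis and obey $|P_\phi(s)|\le|s-x|^2+y^2$. Their value $P_\phi(\hat z)=-y^2e^{-2i\phi}$ can be given any phase. We define

$$d\nu=\frac{|s-x|^2+y^2}{2y^2|\hat c|}\,d\mu,\qquad E=\int d\nu . \tag{16}$$

**a) Sheet and position.** Let $z_1,\dots,z_N$ be the poles of $V$ in $D_+$, counted with multiplicity. Put $Q(s)=\prod_i(s-z_i)(s-z_i^*)$, with $Q=1$ if $N=0$. For $P=P_\phi Q$, the only residue in eq. (15) is $\hat c\,y^2e^{-2i\phi}Q(\hat z)$. Choosing $\phi$ to make it non-negative gives our main result,

$$\boxed{\ |Q(\hat z)|\le\int|Q|\,d\nu\ } \tag{17}$$

For $N=0$ this reads $1\le E$. Hence *every admissible amplitude with $E<1$ has a second-sheet pole in the disc.*

For $N\ge1$, eq. (17) defines the region allowed for the poles. The crude estimates $|\hat z-z_i^*|>y$ and $|Q|\le(2\Lambda)^{2N}$ show how this region shrinks:

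$$\min_i|z_i-\hat z|\le\frac{4\Lambda^2}{y}\,E^{1/N}. \tag{18}$$

**b) Two-photon width.** Let $N=1$, $c=w(z_1)\,\mathrm{Res}_{z_1}V$ and $\delta=|z_1-\hat z|$. One has

$$|P_\phi(z_1)-P_\phi(\hat z)|\le\delta(2y+\delta)\equiv\tau y^2 .$$

Taking $P=P_\phi$ in eq. (15) and optimising $\phi$ gives $|c-\hat c|\le E|\hat c|+\tau|c|$. For $\tau<1$ it follows that

$$\left|\frac{c}{\hat c}-1\right|\le\frac{E+\tau}{1-\tau}. \tag{19}$$

Together with eq. (A.1), this bounds $\Gamma_{\gamma\gamma}$ from above and, once the right-hand side is below one, from below.

**c) Inelasticity.** With $P=Q(s)(s-\hat z)(s-\hat z^*)$, all the residues in $D_+$ vanish and eq. (14) gives

$$\frac1\pi\int_Jds\,P|w|\,rC\big[1-\cos(\psi-\hat\psi)\big]\le\int|P|\,d\mu . \tag{20}$$

This is a mean-square bound on $e^{i\psi}-e^{i\hat\psi}$ on the physical axis. It constrains $|S_{11}|$ through eq. (7).

**d) Reference without a second-sheet pole.** Suppose instead that $\hat V$ has no pole, as for a sheet IV solution, and that $N=1$. Building $P_\phi$ on $z_1=x_1+iy_1$, we find

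$$2y_1^2\,|c|\le\int\big(|s-x_1|^2+y_1^2\big)\,d\mu . \tag{21}$$

This is an upper limit on the two-photon width of a second-sheet pole at any given position.

### 4.4 Size of the error term

We now express $E$ in terms of uniform errors. Suppose that

$$\big||l|^2-|\hat l|^2\big|\le\epsilon\ \text{ on } J \text{ and at the } s_j,\qquad |r-\hat r|\le\epsilon\ \text{ on } J,$$

with $\epsilon\le1$. Suppose also that each ratio crosses unity once, with $|1-r|\ge\beta|s-t|$ and $|1-\hat r|\ge\beta|s-\hat t|$ on $J$ for some $\beta>0$.

Evaluating the second of these inequalities at $s=t$ gives $|t-\hat t|\le\epsilon/\beta$. Hence $\Delta=O(\epsilon)$. Since $C\le|l|^2/\beta$, we also have

$$(C-\hat C)(1-\hat r)=C\,(r-\hat r)+\Delta=O(\epsilon).$$

The difference $C-\hat C$ need not be small near the crossing. In $\Delta_J$, however, it is multiplied by a factor which, by eq. (7), equals

$$1+\cos\hat\psi=\frac{(1-\hat r)^2}{2\hat r}\Big(|\hat S_{11}|^{-2}-1\Big).$$

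The ratio $(1+\cos\hat\psi)/|1-\hat r|$ is therefore bounded on $J$, and $\Delta_J=O(\epsilon)$ uniformly. The slope of $r$ does not have to be known accurately: a lower bound is enough.

On $\Gamma$, each factor of $\Pi(\hat z)/\Pi(s)$ is bounded in modulus by

$$\varrho=\frac{|\hat z-s_K|+\lambda}{\Lambda-\lambda}.$$

Collecting the three parts of $\mu$, we obtain

$$E\le K_n\,\epsilon+K\,(M+\hat M)\,\varrho^{\,n}. \tag{22}$$

Here $K_n$ depends only on the reference solution, the points $s_j$ and $\beta$, while $K$ depends only on the reference solution. For the pole (1), with $\Lambda=0.5$ GeV$^2$ and $\lambda=0.1$ GeV$^2$, one has $\varrho=0.44$.

Whatever bound is assumed for $M$, its effect can thus be made arbitrarily small by increasing $n$. The price is a larger $K_n$, so more accurate data are required.

### 4.5 Using the $\pi\eta$ cross-section alone

A weaker statement, of the classical type [8], needs neither $K\bar K$ data nor the restriction to two channels. The function

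$$H=S_{11}\,\hat l^{\,2}-\hat S_{11}\,l^2$$

is analytic in $D_+$. By eq. (2), $|H|=\big||l|^2-|\hat l|^2\big|$ on $I$. On $J$, the inequality $|S_{11}|\le1$ gives $|H|\le|l|^2+|\hat l|^2$.

Let $A$ bound $|H|$ on the boundary of $D_+$, and let $|H|\le\epsilon<A$ on an interval $I_0\subset I$ with harmonic measure $h_0(s)$. The two-constants theorem gives

$$|H(s)|\le A\,(\epsilon/A)^{h_0(s)} . \tag{23}$$

Take a circle in $D_+$ around $\hat z$ which encloses no zero of $\hat l$. If the right-hand side of eq. (23) is smaller than $|\hat S_{11}l^2|$ on this circle, Rouché's theorem shows that $S_{11}$ has a zero inside it.

This argument requires, in addition, a lower bound on $|l|$ at complex energies. It also converges slowly. Comparison with the half-plane gives $h_0(\hat z)\le\arg(\hat z-s_K)/\pi$, which is below $0.40$ for the pole (1).

## 5 Towards a comparison with experiment

### 5.1 A solvable example

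We illustrate the criterion (10) with amplitudes of scattering-length form (see e.g. ref. [13]). Let $\kappa=\sqrt{s_K-s}=-iq$ and $a>0$, with $b$ real and $a^2<\Lambda$. Up to an irrelevant normalisation of $F$, we take

$$S_{ij}=\delta_{ij}+\frac{2i\,g_ig_j}{\kappa-b-ia},\qquad F_i=\sqrt{\frac{\rho_1}{a}}\,\frac{g_i}{\kappa-b-ia},\qquad g=(\sqrt a,\sqrt q).$$

These satisfy eqs. (2) and (3). The pole is on sheet II for $b>0$, at $z=s_K+(a+ib)^2$, and on sheet IV for $b<0$. One finds $r=q/a$, $p=\kappa^2+a^2$ and

$$V=\frac{\kappa^2+a^2}{(\kappa-b)^2+a^2},\qquad U=\frac{(a+q)^2}{(a+q)^2+b^2}\le1 . \tag{24}$$

To first order in $b$, one has $V=1+b/a$ at $\kappa=a$, while $M\le1+2|b|\sqrt\Lambda/(\Lambda-a^2)$. If $\sqrt\Lambda>(1+\sqrt2)a$, eq. (10) therefore holds for all sufficiently small $b>0$. In this family the criterion detects the pole as soon as it passes from sheet IV to sheet II.

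The central value (1) corresponds to $a=0.227$ GeV and $b=0.162$ GeV, using the charged kaon mass. With $\Lambda=0.5$ GeV$^2$ and $\sqrt s=0.96$ GeV, eq. (24) gives

$$V=1.86,\qquad h=0.402,\qquad M=1.58 .$$

Now allow deviations of about 10% in the unfavourable directions. By eq. (10), any admissible amplitude with

$$V\ge1.67\ \text{ at this energy},\qquad U\le1.1,\qquad M\le3.1$$

has a second-sheet pole. The test thus tolerates errors of this size together with a near doubling of $M$.

This example shares only its pole position with the fit of ref. [6]. With a sizeable background the simple criterion may be inconclusive, and eq. (17) should then be used.

### 5.2 Experimental inputs

The $\pi^0\eta$ data [2] start near $0.85$ GeV and cover both the points $s_j$ and the interval $J$. The error $\epsilon$ must include the ambiguity in separating the $S$-wave from the $D$-waves. The excited $a_0$ poles which distinguish the two solutions of ref. [6] lie on sheet III and outside the disc. They affect our bounds only through the cross-sections and $M$.

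The missing input is $r(s)$ near threshold, since the $K_SK_S$ differential cross-sections used in ref. [6] start at $1.105$ GeV. Isospin symmetry gives

$$|k|^2=|k_{K^+K^-}|^2+|k_{K^0\bar K^0}|^2-|k_{I=0}|^2 .$$

Both charge states are therefore needed, together with the isoscalar amplitude, which can be taken from dispersive analyses of $\gamma\gamma\to\pi\pi$ [14].

As in refs. [6,7], eq. (3) neglects the $\pi\eta'$ channel, which opens at $1.09$ GeV. This approximation is avoided by taking $\Lambda\le0.21$ GeV$^2$, at the cost of a larger $\varrho$.

## 6 Conclusions

We have shown that the second-sheet $a_0(980)$ pole and its two-photon width are stably determined by the two $S$-wave cross-sections, among all analytic two-channel unitary amplitudes. Previous determinations [4,6,7] provide errors within a chosen parametrisation. Eqs. (17)–(22) supply a bound which holds outside it. The Adler zero, the chiral couplings and the left-hand cut, which generate the systematic errors in eq. (1), enter only through the number $M$, whose effect is geometrically suppressed.

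We have not obtained a new numerical value for the pole, nor evaluated the measure $\nu$ for the published fits. The results assume isospin symmetry and a bound on $M$, and the linear error estimate requires a single pair of second-sheet poles in the disc. Deciding the sheet from data by eq. (9) or eq. (17) requires a measurement of $\gamma\gamma\to K\bar K$ between threshold and $1.1$ GeV.

## Appendix: Residue and two-photon width

The couplings are defined as in ref. [6]. The residues of $16\pi T^{II}_{11}$ and $e^2l^{II}$ have moduli $|g_{\pi\eta}|^2$ and $|g_{\gamma\gamma}g_{\pi\eta}|$, and $\Gamma_{\gamma\gamma}=|g_{\gamma\gamma}|^2/16\pi m_{a_0}$.

At a simple zero $z$ of $S_{11}$ one has $|T_{11}|=1/(2|\rho_1|)$, so that

$$|g_{\pi\eta}|^2=\frac{8\pi}{|\rho_1S_{11}'|},\qquad |g_{\gamma\gamma}g_{\pi\eta}|=\frac{e^2|l|}{|S'_{11}|}.$$

Eliminating $g_{\pi\eta}$ gives $|g_{\gamma\gamma}|^2=e^4|\rho_1l^2/S_{11}'|/8\pi$, that is,

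$$\Gamma_{\gamma\gamma}=\frac{\alpha^2}{8m_{a_0}}\left|\frac{\rho_1(z)}{p(z)}\,\mathrm{Res}_zV\right| . \tag{A.1}$$
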